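\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\dual}{^{\vee}}
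\newcommand{\RHom}{\bR\mathrm{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title[Signs in the Lefschetz principle]{Signs in the Lefschetz principle for Calabi-Yau 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park's Lefschetz principle expresses tautological DT4 invariants of a Calabi-Yau 4-fold through DT3 invariants of a smooth divisor, up to one unknown sign for each connected component of the 3-fold moduli space. Park asked whether these signs can be removed. Bae, Kool and Park expected the same for their extension of the principle to surfaces. We settle both problems.

For curves the answer is yes. We construct one orientation on each Hilbert scheme of curves and each moduli space of stable pairs for which the Lefschetz principle holds with no signs, for all smooth divisors at once.

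For surfaces the answer is no. We give a connected moduli space of pairs on a projective Calabi-Yau 4-fold for which the two sides of the sign-free formula have degrees $0$ and $\pm12$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Let $X$ be a Calabi-Yau 4-fold. The virtual cycles of Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT} on moduli spaces of sheaves on $X$ require an orientation. Changing the orientation on a connected component changes the sign of the cycle there. The Behrend-Fantechi virtual cycles \cite{BF} used on 3-folds involve no such choice. A comparison between the two theories therefore has to say which orientation is the right one.

The basic comparison is due to Park. Let $P(X)$ be the Hilbert scheme $I_{n,\beta}(X)$ or the moduli space of stable pairs $P_{n,\beta}(X)$. Its points are pairs $\cO_X\to F$ with $\mathrm{ch}(F)=(0,0,0,\beta,n)$. For a smooth divisor $D$, put $L=\cO_X(D)$ and
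\[\cL=\bR\pi_*(\FF\otimes L),\]
where $\FF$ is the universal sheaf and $\pi$ is the projection to $P(X)$. Let $j:P(D)\hookrightarrow P(X)$ be the moduli space of those pairs which lie on $D$. If $\cL$ is a vector bundle in degree $0$, then \cite[Theorem 3.1]{Park} states that for any orientation of $P(X)$,
\begin{equation}\label{Eq.Park}
\sum_e(-1)^{\sigma(e)}\,j_*[P(D)^e]\virt_{BF}=e(\cL)\cap[P(X)]\virt_{OT}.
\end{equation}
The sum is over the connected components $P(D)^e$ of $P(D)$.

The signs are defined by a sequence of distinguished triangles, and they are not computed in \cite{Park}. One component of $P(X)$ can contain many components of $P(D)$, so they cannot simply be absorbed into the orientation. Park asked whether some orientation makes them all equal \cite[Question 3.2]{Park}. Bae, Kool and Park extended \eqref{Eq.Park} to 2-dimensional pairs, and stated the expectation that the signs do not depend on the component \cite[\S4]{BKP2}.

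\subsection*{Main Result: Lefschetz principle without signs}

We answer Park's question with an orientation that does not depend on the divisor.

\begin{theorem}[Lefschetz principle without signs]\label{Thm.Main}
Let $X$ be a Calabi-Yau 4-fold and let $P(X)$ be $I_{n,\beta}(X)$ or $P_{n,\beta}(X)$. Then $P(X)$ has a canonical orientation with the following property. For every smooth divisor $D$ such that $\cL$ is a vector bundle in degree $0$, all the signs in \eqref{Eq.Park} are $+1$. In particular,
\begin{equation}\label{Eq.Main}
j_*[P(D)]\virt_{BF}=e(\cL)\cap[P(X)]\virt_{OT}.
\end{equation}
\end{theorem}

No assumption is made on the topology of $X$ or on the canonical bundle of $D$. The K-theoretic Lefschetz principle \cite[Corollary B.4]{Park} involves the same signs, so they disappear there too.

Here is the idea of the proof. If $F$ and $G$ are sheaves with disjoint supports, then $\RHom_X(F,G)=0$, so its determinant is trivialized. For two curves in a 4-fold, meeting is a condition of expected codimension two. This suggests that the trivialization extends to all $F$ and $G$ of dimension at most one. We prove this with the Gersten resolution, and obtain an orientation by taking $G=F$.

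Inside the 3-fold $D$, meeting has expected codimension one, and the corresponding trivialization has zeros and poles. When $F$ and $G$ are members of a moving family of curves, its order along the diagonal is $\beta\cdot D$ modulo $2$. This parity measures the difference between our orientation and the one supplied by $D$. It depends only on the curve class in $X$, and so it is the same on all components of $P(D)$.

\subsection*{Application: Tautological DT/PT correspondence}

Cao, Kool and Monavari conjectured a DT/PT correspondence with tautological insertions \cite{CKM}. The case proved in \cite[Corollary 3.4]{Park} assumes that distinct components of $P(D)$ lie in distinct components of $P(X)$. This assumption can now be dropped.

\begin{corollary}\label{Cor.DTPT}
Let $D\subset X$ be a smooth connected divisor with $K_D\cong\cO_D$ and $H^1(\cO_D)=0$. Let $\beta\neq0$ be a curve class such that $\cL$ is a vector bundle in degree $0$ on $I_{n,\beta}(X)$ and on $P_{n,\beta}(X)$ for all $n$. Then, for the canonical orientations,
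\[\frac{\sum_n q^n\int_{[I_{n,\beta}(X)]\virt}e(\cL)}{\sum_n q^n\int_{[I_{n,0}(X)]\virt}e(\cL)}=\sum_n q^n\int_{[P_{n,\beta}(X)]\virt}e(\cL).\]
\end{corollary}

Indeed, \eqref{Eq.Main} turns this into the DT/PT correspondence on $D$ \cite{Bridgeland}, summed over the classes on $D$ that map to $\beta$.

\subsection*{A counterexample for surfaces}

A {\em $\mathrm{PT}_0$ pair} \cite{BKP1} is a map $\cO_X\to F$ with 0-dimensional cokernel, where $F$ has dimension at most two and has no non-zero 0-dimensional subsheaf. The Lefschetz principle of \cite[\S4]{BKP2} covers moduli spaces of such pairs. In this setting the signs cannot be removed.

\begin{theorem}[Failure for surfaces]\label{Thm.Surfaces}
There exist a Calabi-Yau 4-fold $X$, a smooth connected Calabi-Yau divisor $D$, and a moduli space $P(X)$ of $\mathrm{PT}_0$ pairs with fixed Chern character, such that:
\begin{enumerate}
\item $P(X)$ is connected and orientable, and $H^{>0}(X,F\otimes L)=0$ for all of its pairs;
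\item $\deg[P(D)]\virt_{BF}=0$;
\item $\int_{[P(X)]\virt_{OT}}e(\cL)=\pm12$, according to the orientation.
\end{enumerate}
\end{theorem}

\subsection*{Limitations and open problems}

This paper resolves the sign problem only. It relies on Park's formula \eqref{Eq.Park} and is narrower in scope than the virtual pullback formula behind it. In particular, we do not remove the hypothesis that $\cL$ is a vector bundle. For surfaces, we do not give a general formula for the signs. The 4-fold in Theorem \ref{Thm.Surfaces} is not simply connected, and a simply connected example would be of interest.

\subsection*{Related works}

Orientations for Calabi-Yau 4-folds were studied by Cao-Gross-Joyce \cite{CGJ}. Joyce and Upmeier \cite{JU} corrected that work and proved orientability under a topological condition on $X$.

The closest earlier result is due to Karpov \cite{Karpov}. Using topology and excision, he constructed canonical orientations of stable pair moduli spaces on all Calabi-Yau 4-folds and in families. He also compared them with the explicit orientation on a local 4-fold $\mathrm{Tot}(K_Y)$. His orientations are used in the GW/PT correspondence of Karpov-Thimm \cite{KT}. Thus the existence of a canonical orientation on $P_{n,\beta}(X)$ is not new. What we add is an algebraic construction, the comparison with an arbitrary smooth divisor, the evaluation of Park's signs, and Theorem \ref{Thm.Surfaces}. We do not use Karpov's orientation or compare it with ours. A different approach to DT/PT correspondences is the wall-crossing formula of Bojko-Kuhn-Liu-Thimm \cite{BKLT}.

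Several of our tools are standard in the theory of algebraic cycles. Determinants of cohomology have been used to construct height pairings and incidence divisors; see Gorchinskiy \cite{Gorchinskiy} and Ross \cite{Ross}. The filtration of K-theory in \S\ref{ss.Trivialization} is that of Brown-Gersten \cite{BG}. The use of degeneracy loci as smooth representatives of cycles goes back to Kleiman \cite{Kleiman}.

\subsection*{Outline}

In \S\ref{S.Orientations}, we describe orientations by isotropic subspaces. In \S\ref{S.Canonical}, we construct the canonical orientation for sheaves and compute it on a divisor. In \S\ref{S.Lefschetz}, we pass to pairs and prove Theorem \ref{Thm.Main}. In \S\ref{S.Surfaces}, we prove Theorem \ref{Thm.Surfaces}.

\subsection*{Notations and conventions}
\begin{itemize}
\item Schemes are of finite type over $\C$, points are closed, and sheaves are coherent.
\item A Calabi-Yau 4-fold is a smooth connected projective 4-fold with a trivialization $\Omega$ of its canonical bundle.
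\item We use the graded determinant of Knudsen-Mumford \cite{KM}. An acyclic complex has a canonical element $1$ in its determinant.
\item We omit pushforwards along $D\hookrightarrow X$ from the notation for objects. The subscript $0$ denotes the traceless part, and $\ext^i=\dim\Ext^i$.
\item Statement numbers in \cite{Park} refer to the version of October 2021.
\end{itemize}

\section{Orientations}\label{S.Orientations}

In this section, we set up a way to compute orientations one point at a time.

\subsection{Lagrangian subspaces}

A {\em quadratic complex} on a scheme is a perfect complex $\EE$ of even rank with a non-degenerate graded symmetric pairing $\EE\otimes\EE\to\cO[-4]$. Our examples are $\RHom_X(F,F)$ for sheaves $F$ of dimension at most one and $\RHom_X(I,I)_0$ for $I=[\cO_X\to F]$, with the Serre pairing.

Locally, $\EE$ has a {\em strict model}: a bounded complex of vector bundles $E^\bullet$ on which the pairing is termwise perfect. To obtain one, take a model which is minimal at the given point and symmetrize a chain map representing the pairing.

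Let $E^\bullet$ be a strict quadratic complex of vector spaces, and let $\Lambda=\Lambda^\perp$ be a Lagrangian subcomplex. The exact sequence
\[0\to\Lambda\to E^\bullet\to\Lambda\dual[-4]\to0\]
defines a non-zero element
\[\tau(\Lambda)\in\det E^\bullet=\det H^*(E^\bullet).\]
As an element of $\det E^\bullet$, it does not depend on the differential. If $H^*(\Lambda)$ injects into $H^*(E^\bullet)$, then $\tau(\Lambda)=\tau(H^*(\Lambda))$. In particular, $\tau(\Lambda)=1$ when $\Lambda$ is acyclic.

\begin{lemma}\label{Lem.Linear}
Let $H$ be a quadratic complex of vector spaces with zero differential, and let $\Lambda,\Lambda'\subset H$ be graded Lagrangian subspaces.
\begin{enumerate}
\item $\tau(\Lambda')=(-1)^{\dim\Lambda/(\Lambda\cap\Lambda')}\,\tau(\Lambda)$.
\item If $\chi(H)=0$, then $\langle\tau(\Lambda),\tau(\Lambda)\rangle=1$ for the pairing on $\det H$ induced by $H\cong H\dual[-4]$.
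\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratio $\tau(\Lambda')/\tau(\Lambda)$ is multiplicative in orthogonal direct sums. The triple $(H,\Lambda,\Lambda')$ is the orthogonal sum of a triple with $\Lambda=\Lambda'$ and of $\dim\Lambda/(\Lambda\cap\Lambda')$ hyperbolic planes $(\C x\oplus\C y,\C x,\C y)$. Let $\varepsilon_i$ be the ratio for such a plane with $x$ in degree $i$.

For $i=2$, the isometry exchanging $x$ and $y$ has determinant $-1$, so $\varepsilon_2=-1$. Now let $K=[\C\xrightarrow{1}\C]$ be placed in degrees $i$ and $i+1$. Both summands of $K\oplus K\dual[-4]$ are acyclic Lagrangians, so $\varepsilon_i\varepsilon_{i+1}=1$. Hence $\varepsilon_i=-1$ for all $i$.

(2) We have $H\cong\Lambda\oplus\Lambda\dual[-4]$, so the number in question depends only on the graded space $\Lambda$. It does not change when we add the underlying graded space of $K$ to $\Lambda$, because we can compute it using the acyclic differential on $K$. Hence it depends only on $\chi(\Lambda)=0$, and we may take $\Lambda=0$.
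\end{proof}

\begin{definition}
For a maximal isotropic subspace $W\subset H^2$, we put
\[[W]:=\tau(H^{\leq1}\oplus W),\qquad \Or(H):=\{\pm[W]\}\subset\det H.\]
\end{definition}

By Lemma \ref{Lem.Linear}(1), we have
\begin{equation}\label{Eq.Parity}
[W']=(-1)^{\dim W/(W\cap W')}[W],
\end{equation}
so $\Or(H)$ does not depend on $W$.

\subsection{Orientations in families}

Let $E^\bullet$ be a local strict model of $\EE$, and let $W\subset H^2(\EE_x)$ be maximal isotropic. The cocycles with class in $W$ form a maximal isotropic subspace $\widetilde W\subset E^2_x$. The Lagrangian subcomplex $E^{\leq1}_x\oplus\widetilde W$ has cohomology $H^{\leq1}(\EE_x)\oplus W$. Hence
\begin{equation}\label{Eq.Strict}
[W]=\tau(E^{\leq1}_x\oplus\widetilde W).
\end{equation}
The right-hand side does not involve the differential. It follows that the sets $\Or(H^*(\EE_x))$ form an \'etale double cover $\Or(\EE)\subset\det\EE$, which is locally the orientation cover of the orthogonal bundle $E^2$. An {\em orientation} of $\EE$ is a section of $\Or(\EE)$.

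A choice of an element in each fiber of $\Or(\EE)$ is an orientation as soon as its pullback to every smooth curve is one. Indeed, any two points of a connected component of $\Or(\EE)$ are joined by a chain of curves.

\begin{lemma}\label{Lem.Continuity}
Let $\EE$ be a quadratic complex on a smooth curve $B$.
\begin{enumerate}
\item Let $M\subset h^2(\EE)$ be a subsheaf whose image $W_b\subset H^2(\EE_b)$ is maximal isotropic for every $b\in B$. Then $b\mapsto[W_b]$ is an orientation.
\item Such an $M$ exists locally on $B$, after a finite surjective base change.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a strict model. In (1), the cocycles with class in $M$ form a subsheaf of $E^2$ whose image in $E^2_b$ is $\widetilde W_b$. These images have constant dimension, so they form a subbundle. Now apply \eqref{Eq.Strict}.

For (2), extend the function field so that the generic fiber of $h^2(\EE)$ has a maximal isotropic subspace $W$. Extend $\widetilde W$ to a subbundle of $E^2$. This subbundle is maximal isotropic, contains the image of $E^1$, and maps to zero in $E^3$. Its image in $h^2(\EE)$ is the required $M$.
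\end{proof}

\subsection{Sign conventions}\label{ss.Conventions}

Suppose that $\EE$ has amplitude $[1,3]$, with a symmetric resolution $[A\to E\to A\dual]$ as in \cite[Proposition 1.3]{Park}. An orientation $o$ of $\EE$ orients $E$: we call $\widetilde W$ {\em positive} if $[W]=o$. We normalize the square root Euler class by $\sqrt e(E)=e(\Lambda)$ for a positive maximal isotropic subbundle $\Lambda$.

For an isotropic subbundle $K\subset E$, a maximal isotropic subspace of $K^\perp/K$ is positive if its preimage in $E$ is positive. This is the induced orientation for which
\[\sqrt e(E)=e(K)\sqrt e(K^\perp/K),\]
and it is the one used in the reduction formula and the virtual pullback formula \cite[Proposition 1.18, Theorem 2.2]{Park}. Other ways of identifying orientations with trivializations of $\det\EE$ change the virtual cycle by a sign that depends only on the virtual dimension.

\section{Canonical orientation}\label{S.Canonical}

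In this section, all sheaves $F,G$ have dimension at most one, and all families are flat.

\subsection{Main result}

Let $D\subset X$ be a smooth divisor and let $L=\cO_X(D)$, so that $K_D\cong L|_D$. For sheaves $F,G$ on $D$, there is a canonical distinguished triangle
\begin{equation}\label{Eq.Triangle}
\RHom_D(F,G)\to\RHom_X(F,G)\to\RHom_D(G,F)\dual[-4].
\end{equation}
It is obtained from the usual triangle with third term $\RHom_D(F,G\otimes L)[-1]$ by Serre duality on $D$ (cf. \cite[Lemma 3.11]{Park}). Its second map is adjoint to the first map for $(G,F)$. Therefore
\[W_D(F):=\im\left(\Ext^2_D(F,F)\to\Ext^2_X(F,F)\right)\]
is a maximal isotropic subspace.

\begin{theorem}[Canonical orientation]\label{Thm.Sheaves}
There are canonical elements $o(F)\in\Or(\Ext^*_X(F,F))$ with the following properties.
\begin{enumerate}
\item In every family of sheaves, they form an orientation.
\item For every smooth divisor $D$ and every sheaf $F$ on $D$,
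\[o(F)=(-1)^{\chi(F\otimes L)+\ext^3_D(F,F)}\,[W_D(F)].\]
\end{enumerate}
\end{theorem}

For $V=X$ or $V=D$, we write
\[\Det_V(F,G):=\det\RHom_V(F,G).\]
By Riemann-Roch, $\chi_V(F,G)=0$. So these graded lines have degree zero, and they can be reordered without signs.

\subsection{Trivialization of the determinant}\label{ss.Trivialization}

\begin{proposition}\label{Prop.Trivialization}
There are non-zero elements $t(F,G)\in\Det_X(F,G)$, natural for isomorphisms, such that:
\begin{enumerate}
\item $t$ is multiplicative for direct sums in each variable;
\item $t(F,G)=1$ if $F$ and $G$ have disjoint supports;
\item for families $F,G$ over a smooth curve $B$, the elements $t(F_b,G_b)$ form a regular section of the determinant line bundle on $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that the diagonal of $X$ becomes canonically trivial in K-theory on any surface over $X\times X$.

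Let $\cK$ be the Zariski sheaf of K-theory spectra of perfect complexes \cite{TT}, and let $\cK_q$ be its homotopy sheaves. For a scheme $Z$, put
\[K^{\geq4}(Z):=\bR\Gamma(Z_{\mathrm{Zar}},\tau_{\geq4}\cK).\]
This spectrum is contravariant in $Z$ and maps naturally to $K(Z)$. The descent spectral sequence computes $\pi_{q-p}K^{\geq4}(Z)$ from the groups $H^p(Z,\cK_q)$ with $q\geq4$ and $p\leq\dim Z$. Hence
\begin{equation}\label{Eq.Connectivity}
\pi_iK^{\geq4}(Z)=0\quad\text{for } i<4-\dim Z.
\end{equation}

On $X\times X$, the Gersten resolution \cite{Quillen} of $\cK_q$ involves only points of codimension at most $q$. The diagonal $\Delta$ has codimension four. So $H^*_\Delta(X\times X,\cK_q)=0$ for $q<4$, and the map of spectra with supports
\[K^{\geq4}_\Delta(X\times X)\to K_\Delta(X\times X)\]
is an equivalence. Thus $\cO_\Delta$ lifts canonically to a point of the left-hand side.

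Let $Z\to X\times X$ be a morphism with $\dim Z\leq2$. By \eqref{Eq.Connectivity}, the pullback of this point to $K^{\geq4}(Z)$ is joined to zero by a unique homotopy class of paths. Its image in $K(Z)$ is a homotopy class of paths
\[\gamma_Z:\ \cO_\Delta|_Z\rightsquigarrow0,\]
where the restriction is derived. By uniqueness, $\gamma_Z$ is compatible with pullback along morphisms over $X\times X$. If the image of $Z$ misses $\Delta$, then $\gamma_Z$ is the tautological path, because the lift has support in $\Delta$. If $\dim Z=3$, a path in $K^{\geq4}(Z)$ still exists. Its image $\gamma$ in $K(Z)$ pulls back to $\gamma_{Z'}$ on every $Z'\to Z$ with $\dim Z'\leq2$.

Now choose closed subschemes $\iota:C\hookrightarrow X$ and $C'\hookrightarrow X$ of dimension at most one that carry $F$ and $G$. By Grothendieck duality, $F\dual=\iota_*F^*$ for
\[F^*=\bR\mathcal{H}om_C(F,\iota^!\cO_X)\in D^b_{\mathrm{coh}}(C).\]
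Put $Z=C\times C'$ and consider the exact functor
\[\Phi:\Perf(Z)\to\Perf(\C),\qquad \Phi(\KK)=\bR\Gamma\left(Z,\KK\otimes(F^*\boxtimes G)\right).\]
The projection formula gives $\Phi(\cO_\Delta|_Z)=\RHom_X(F,G)$. The determinant factors through the fundamental groupoid of K-theory, so $\Phi(\gamma_Z)$ trivializes $\Det_X(F,G)$. We define $t(F,G)$ to be this trivialization. By the projection formula and the naturality of $\gamma_Z$, it does not change when $C$ and $C'$ are enlarged. Properties (1) and (2) follow from the construction.

For (3), let $C,C'\subset X\times B$ be the scheme-theoretic supports of the two families. They are flat over $B$, and $Z=C\times_BC'$ has dimension at most three. The same formulas, taken relative to $B$, define an exact functor
\[\Phi:\Perf(Z)\to D^b_{\mathrm{coh}}(B)=\Perf(B)\]
which commutes with restriction to the points of $B$. A path $\gamma$ as above trivializes $\det\Phi(\cO_\Delta|_Z)$ over all of $B$. Since $\gamma$ restricts to $\gamma_{Z_b}$, the value of this trivialization at $b$ is $t(F_b,G_b)$.
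\end{proof}

To compute with $t$, we use the following rigidity statement. Let $V$ be a smooth projective variety. We call a $\C^*$-valued function on isomorphism classes of sheaves on $V$ a {\em character} if it is multiplicative for direct sums and regular in families over smooth curves.

\begin{lemma}\label{Lem.Character}
Let $V$ be smooth and projective of pure dimension at least three.
\begin{enumerate}
\item A character $u$ with $u(\cO_x)=1$ for all $x\in V$ is given by a homomorphism $\mathrm{CH}_1(V)\to\C^*$, evaluated on the support cycle.
\item Let $u(F,G)$ be a character in $F$ for each $G$. If $u(F,G)=1$ whenever the supports are disjoint, then $u=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A family over a smooth connected curve extends over the completion of the curve. Hence a character is constant in such families. An extension degenerates to the split extension, so a character is multiplicative in short exact sequences.

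In (1), d\'evissage now shows that $u$ depends only on the support 1-cycle. The structure sheaf of an integral surface in $V\times\PP^1$ dominating $\PP^1$ is a flat family, so $u$ respects rational equivalence.

In (2), a point can be moved off the support of $G$, so (1) applies to $u(-,G)$. By Chow's moving lemma, every 1-cycle is rationally equivalent to one that is disjoint from the support of $G$.
\end{proof}

Apply Lemma \ref{Lem.Character}(2) to the Serre pairing $\langle t(F,G),t(G,F)\rangle$. We obtain $\langle t(F,F),t(F,F)\rangle=1$. By Lemma \ref{Lem.Linear}(2), this means that $t(F,F)$ lies in $\Or(\Ext^*_X(F,F))$.

\begin{definition}\label{Def.Canonical}
The {\em canonical orientation} of $F$ is $o(F):=(-1)^{\chi(F)}\,t(F,F)$.
\end{definition}

\subsection{Comparison with a divisor}

For sheaves $F,G$ on $D$, the triangle \eqref{Eq.Triangle} gives an isomorphism
\begin{equation}\label{Eq.Factor}
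\Det_X(F,G)\cong\Det_D(F,G)\otimes\Det_D(G,F)^{-1}.
\end{equation}
For $G=F$ the right-hand side is $\C$. Let $\tau_D(F)\in\Det_X(F,F)$ be the element that corresponds to $1$. We compute it in two ways.

\begin{lemma}\label{Lem.Pointwise}
We have $\tau_D(F)=(-1)^{\ext^3_D(F,F)}\,[W_D(F)]$.
\end{lemma}

\begin{proof}
Let $f_D\in H^0(L)$ define $D$, and let $y$ be the tautological section on $\mathrm{Tot}(L)$. Consider the deformation to the normal cone
\[\cX=\{f_D=zy\}\subset\mathrm{Tot}(L)\times\A^1_z.\]
It is smooth over $\A^1$, with $\cX_1=X$ and $\cX_0=\mathrm{Tot}(L|_D)$. The form $\Omega/z$ extends to a relative volume form on $\cX$, and $\{y=0\}=D\times\A^1$.

Since $F$ has proper support, the complexes $\RHom_{\cX_z}(F,F)$ form a quadratic complex $\EE$ on $\A^1$. The triangle \eqref{Eq.Triangle} exists over $\A^1$, with constant first term. So $\tau_D(F)$ extends to a nowhere vanishing section of $\det\EE$. The same holds for $[W_D(F)]$, by Lemma \ref{Lem.Continuity}(1) applied to the image of $\Ext^2_D(F,F)\otimes\cO$. Their ratio is a unit on $\A^1$, so we may compute it at $z=0$.

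Pushing forward along $\cX_0\to D$ shows that $\Lambda=\Ext^*_D(F,F)$ injects into $H=\Ext^*_{\cX_0}(F,F)$. Hence $\tau_D(F)=\tau(\Lambda)$ at $z=0$. The intersection of $\Lambda$ with $H^{\leq1}\oplus\Lambda^2$ has codimension $\ext^3_D(F,F)$ in $\Lambda$. Now apply Lemma \ref{Lem.Linear}(1).
\end{proof}

\begin{proposition}\label{Prop.Linking}
If $F$ has curve class $\beta$, then $t(F,F)=(-1)^{\beta\cdot D}\,\tau_D(F)$.
\end{proposition}

\begin{proof}
Let $c(F,G)$ be the image of $t(F,G)$ under \eqref{Eq.Factor}, and put
\[s(F):=c(F,F)\in\C^*.\]
We have to show that $s(F)=(-1)^{\beta\cdot D}$.

The product $c(F,G)c(G,F)$ is a number, and it equals $1$ by Lemma \ref{Lem.Character}(2) for $V=D$. Therefore
\[s(F\oplus G)=s(F)\,s(G)\,c(F,G)\,c(G,F)=s(F)\,s(G),\]
so $s$ is a character.

We next compute $s$ on subvarieties that move. Let $\cC\subset D\times B$ be a smooth projective family of points or curves $C_z$, where $B$ is a neighborhood of $0$ in $\A^1$. Put $C=C_0$, and assume that the first-order deformation $\xi\in H^0(N_{C/D})$ vanishes nowhere. Then $\cC\to D$ is an embedding on an analytic neighborhood of $C$. So $C_y\cap C_z=\emptyset$ for all small $y\neq z$.

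Acyclicity gives elements $1_{y,z}\in\Det_D(\cO_{C_y},\cO_{C_z})$ for such $y,z$. They define a rational section of a line bundle on $B\times B$, whose divisor near the origin is a multiple of the diagonal. Thus
\[1_{y,z}=(y-z)^m\,g(y,z)\]
for an integer $m$ and a local generator $g$. For small $z\neq0$, Proposition \ref{Prop.Trivialization}(2) gives
\[c(\cO_C,\cO_{C_z})=1_{0,z}\otimes1_{z,0}^{-1}=(-1)^m\,g(0,z)\otimes g(z,0)^{-1}.\]
By Proposition \ref{Prop.Trivialization}(3), we may let $z\to0$. This gives $s(\cO_C)=(-1)^m$.

Up to sign, $m$ is the alternating sum of the lengths at $z=0$ of the cohomology sheaves of the family $\RHom_D(\cO_C,\cO_{C_z})$. Near $z=0$, the smooth subvarieties $C\times B$ and $\cC$ of $D\times B$ meet cleanly along $C$. The normal bundle of $C$ in $\cC$ is trivial, and the excess bundle is $N'=N_{C/D}/\cO_C\xi$. By the Koszul resolution,
\[\mathcal{E}xt^{i}(\cO_{C\times B},\cO_{\cC})\cong\textstyle\bigwedge^{i-1}N'.\]
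If $C$ is a point, then $N'$ has rank two and $m=0$. If $C$ is a curve, then $N'\cong\det N_{C/D}$, and
\[\pm m=\chi(N')-\chi(\cO_C)=\deg K_C-K_D\cdot C\equiv D\cdot C\pmod2.\]

So the character $s(F)(-1)^{\beta\cdot D}$ is trivial on points and on curves that move as above. By Lemma \ref{Lem.Character}(1), it remains to show that such curves generate $\mathrm{CH}_1(D)$. This is Lemma \ref{Lem.Generators} below.
\end{proof}

\begin{lemma}\label{Lem.Generators}
The integral Chow group $\mathrm{CH}_1(D)$ is generated by smooth, possibly disconnected, curves that lie in a family over a neighborhood of $0\in\A^1$ with nowhere vanishing first-order deformation.
\end{lemma}

\begin{proof}
Let $Z\subset D$ be an integral curve. Write $[\cO_Z]=[\cV']-[\cV]$ for vector bundles of the same rank $r\geq2$. We have $c_1(\cO_Z)=0$ and $c_2(\cO_Z)=-[Z]$ by \cite[Example 15.3.1]{Fulton}. Hence
\[[Z]=c_2(\cV)-c_2(\cV').\]
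This difference does not change when both bundles are twisted by the same line bundle. So we may assume that they are globally generated.

For a general map $\phi:\cO_D^{r-1}\to\cV$, the degeneracy locus $C$ is a smooth curve or is empty, and $[C]=c_2(\cV)$. Indeed, the rank drops further only in codimension six. The normal bundle of $C$ is the rank two bundle $\mathcal{H}om(\ker(\phi|_C),\coker(\phi|_C))$, and it is generated by $\Hom(\cO_D^{r-1},\cV)$. A general $\phi'$ therefore gives a nowhere vanishing normal vector field. The degeneracy loci of $\phi+z\phi'$ form the required family. The same applies to $\cV'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Sheaves}]
Take $o(F)$ from Definition \ref{Def.Canonical}. Part (1) can be checked on smooth curves, where it is Proposition \ref{Prop.Trivialization}(3). Part (2) follows from Lemma \ref{Lem.Pointwise} and Proposition \ref{Prop.Linking}, since $\chi(F\otimes L)=\chi(F)+\beta\cdot D$.
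\end{proof}

\section{Lefschetz principle}\label{S.Lefschetz}

In this section, we transfer the canonical orientation to pairs and evaluate the signs in \eqref{Eq.Park}.

\subsection{Comparison of pairs and sheaves}

Consider a pair on $X$ with $\dim F\leq1$, and its triangle
\[I\xrightarrow{a_X}\cO_X\to F\xrightarrow{f}I[1].\]
There is a distinguished triangle
\begin{equation}\label{Eq.PT}
\RHom_X(I,F)[-1]\to\RHom_X(I,I)_0\to\RHom_X(F,\cO_X)[1]
\end{equation}
with maps $x\mapsto(fx)_0$ and $y\mapsto a_Xyf$; see \cite{PT} and \cite[Lemma 4.8]{Park}. It exists for pairs on any smooth projective variety. Consider the two maps
\[\Ext^2_X(F,F)\xleftarrow{\ p\ }\Ext^1_X(I,F)\xrightarrow{\ q\ }\Ext^2_X(I,I)_0,\qquad p(x)=xf,\quad q(x)=(fx)_0.\]

\begin{proposition}\label{Prop.Transport}
If $W\subset\Ext^2_X(F,F)$ is maximal isotropic, then so is $q(p^{-1}W)$. In any family of pairs, the rule $\pm[W]\mapsto\pm[q(p^{-1}W)]$ is an isomorphism of double covers
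\[\Theta:\Or(\RHom_X(F,F))\to\Or(\RHom_X(I,I)_0).\]
\end{proposition}

\begin{proof}
Since $H^2(F)=0$, the map $p$ is surjective. Its kernel is the image of $H^1(F)$. Put $U=q(\ker p)$. The map $H^1(F)\to\Ext^2_X(I,I)_0$ is Serre dual, up to sign, to the map $y\mapsto a_Xyf$. So \eqref{Eq.PT} gives $\im q=U^\perp$.

The trace $\tr(fx)=\pm\tr(xf)\in H^2(\cO_X)$ comes from cohomology with support in a closed subset of codimension at least three, so it vanishes. Hence $q(x)=fx$. By cyclicity of the trace, the pullbacks of the two Serre pairings along $p$ and $q$ agree up to an overall sign. Thus $q$ induces a surjection
\[\Ext^2_X(F,F)\to U^\perp/U\]
which preserves the pairings up to sign. It is injective because the source is non-degenerate. This proves the first claim. By \eqref{Eq.Parity}, it also shows that $\Theta$ is a well-defined bijection on each fiber.

To see that $\Theta$ is a morphism, we may work over a smooth affine curve $B$ and allow finite base change. Let $M$ be a submodule of the relative $\Ext^2(F,F)$ as in Lemma \ref{Lem.Continuity}(2), with fiberwise images $W_b$. We have $R^2\pi_*F=0$. So the relative version of $p$ is surjective, and $R^1\pi_*F$ surjects onto $H^1(F_b)$ for all $b$. Hence the image of $p^{-1}M$ in $\Ext^1_X(I_b,F_b)$ is all of $p^{-1}W_b$. Lemma \ref{Lem.Continuity}(1), applied to $M$ and to $q(p^{-1}M)$, shows that both $[W_b]$ and $\Theta[W_b]$ are orientations.
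\end{proof}

\begin{definition}
The {\em canonical orientation} of $P(X)$ is $\Theta(o(F))$.
\end{definition}

\subsection{Review of the signs}\label{ss.Review}

From now on, $\cL$ is a vector bundle in degree $0$. Fix a point of $P(D)$ and put $V=H^0(F\otimes L)$. There are triangles
\[J\xrightarrow{a}\cO_D\to F\xrightarrow{g}J[1],\qquad L\dual\to I\xrightarrow{v}J\xrightarrow{w}L\dual[1]\]
on $D$ and on $X$. They satisfy $g=vf$, and $av$ is the composition of $a_X$ with $\cO_X\to\cO_D$. The map $w$ corresponds to $a$ under Grothendieck duality for $D\subset X$. Let
\[\RHom_D(J,J)\xrightarrow{\xi\dual}\bA:=\RHom_X(J,J)\xrightarrow{\xi}\RHom_D(J,J\otimes L)[-1]\]
be the analog of \eqref{Eq.Triangle} for $J$.

We recall the construction in \cite[\S\S3.3--3.4]{Park}, restricted to our point and shifted so that obstruction spaces lie in degree $2$. We keep Park's Greek letters for the maps. He constructs a quadratic complex $\bA_\#$ and auxiliary complexes $\bA_R$, $\bA_L$ and $\bN=\RHom_X(J,I)_\#$ with the following properties.

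\begin{enumerate}
\item[P1)] There is a commutative square formed by $\bA_R\xrightarrow{\mu\dual}\bA\xrightarrow{\mu}\bA_L$ and $\bA_R\xrightarrow{\nu\dual}\bA_\#\xrightarrow{\nu}\bA_L$. It extends to a morphism of triangles which identifies the cones of $\mu\dual$ and $\nu$. There is a triangle
\[\RHom_D(J,J)_0\xrightarrow{\epsilon\dual}\bA_\#\xrightarrow{\epsilon}\RHom_D(J,J\otimes L)_0[-1]\]
such that $\epsilon\nu\dual=(\xi\mu\dual)_0$ and, dually, $\nu\epsilon\dual=\mu\xi\dual$ \cite[Lemma 3.12]{Park}.

\item[P2)] There is a triangle
\[\bN\xrightarrow{\lambda\dual}\RHom_X(J,I)\to\bR\Gamma(L|_D)[-1]\]
whose second map is $\phi\mapsto\tr\xi(v\phi)$. There is a map $\zeta\dual:\bN\to\bA_R$ with $\mu\dual\zeta\dual(y)=v\circ\lambda\dual(y)$. One defines
\[\alpha\dual=\nu\dual\zeta\dual:\bN\to\bA_\#,\qquad \beta\dual:\bN\to\RHom_X(I,I)_0,\quad y\mapsto(\lambda\dual(y)\circ v)_0.\]

\item[P3)] There is a map $\delta:\bA_\#\to\RHom_X(F,L\dual)[2]=V\dual[-2]$ with fiber $\alpha\dual$, such that $\delta\nu\dual(x)=w\circ\mu\dual(x)\circ g$ \cite[Lemma 3.16]{Park}. The maps $\alpha\dual$ and $\beta\dual$ exhibit $\RHom_X(I,I)_0$ as the reduction of $\bA_\#$ by $\delta$ \cite[Proposition 3.13]{Park}.
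\end{enumerate}

By P3, an orientation of $\RHom_X(I,I)_0$ induces one of $\bA_\#$. By P1, the obstruction space
\[\mathrm{Ob}:=\epsilon\dual\left(\Ext^2_D(J,J)_0\right)\subset H^2(\bA_\#)\]
is maximal isotropic. The sign $(-1)^{\sigma(e)}$ of the component containing our point is the ratio of the induced orientation to $[\mathrm{Ob}]$; see \cite[Proposition 1.18, Remark 3.17]{Park}. Let
\[o_D\in\Or(\Ext^*_X(I,I)_0)\]
be the orientation for which this sign is $+1$.

\begin{lemma}\label{Lem.ParkSign}
The subspace
\[W:=\{\beta\dual(y): y\in H^2(\bN),\ \alpha\dual(y)\in\mathrm{Ob}\}\subset\Ext^2_X(I,I)_0\]
is maximal isotropic, and $o_D=(-1)^\rho\,[W]$, where $\rho$ is the rank of $\delta:\mathrm{Ob}\to V\dual$.
\end{lemma}

\begin{proof}
As in \cite[Propositions 1.3 and 1.5]{Park}, choose a symmetric resolution $[A\to E\to A\dual]$ of $\bA_\#$ in which the dual of $\delta$ is the inclusion of an isotropic subcomplex $[A_0\to K\to0]$. Then
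\begin{align*}
\bN&=[A\to K^\perp\to(A/A_0)\dual],\\
\RHom_X(I,I)_0&=[A/A_0\to K^\perp/K\to(A/A_0)\dual],
\end{align*}
and $\alpha\dual$, $\beta\dual$ are the inclusion and the projection.

Let $\Lambda\subset E$ be the space of cocycles with class in $\mathrm{Ob}$. For the orientation $o_D$, it is positive. The elements of $\Lambda\cap K^\perp$ represent exactly the classes $y$ with $\alpha\dual(y)\in\mathrm{Ob}$. The subspace $\Lambda'=(\Lambda\cap K^\perp)+K$ is maximal isotropic in $E$ and contains the image of $A$. Hence $W$ is maximal isotropic and $\widetilde W=\Lambda'/K$.

Finally, $\Lambda\cap\Lambda'=\Lambda\cap K^\perp$. Its codimension in $\Lambda$ is the rank of $\Lambda\to K\dual$. This map factors as $\Lambda\twoheadrightarrow\mathrm{Ob}\xrightarrow{\delta}V\dual\hookrightarrow K\dual$, so its rank is $\rho$. Thus $\Lambda'$ is positive if and only if $\rho$ is even. The claim follows from \S\ref{ss.Conventions}.
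\end{proof}

\subsection{Comparison of orientations}

It remains to compute $\rho$ and $W$.

\begin{lemma}\label{Lem.Rank}
We have $\rho=\chi(F\otimes L)-\ext^3_D(F,F)$.
\end{lemma}

\begin{proof}
Let $x\in\Ext^2_D(J,J)_0$. By P1, we have $\nu(\epsilon\dual x)=\mu(\xi\dual x)$. The Mayer-Vietoris sequence of the square in P1 then gives $x_R\in H^2(\bA_R)$ with $\nu\dual x_R=\epsilon\dual x$ and $\mu\dual x_R=\xi\dual x$. By P3,
\[\delta\epsilon\dual(x)=w\circ\xi\dual(x)\circ g\in\Ext^4_X(F,L\dual).\]
Under the duality isomorphism $\Ext^4_X(F,L\dual)\cong\Ext^3_D(F,\cO_D)$, this element is $axg$. So $\delta\epsilon\dual$ is the first map in the exact sequence
\[\Ext^2_D(J,J)_0\to\Ext^3_D(F,\cO_D)\to\Ext^2_D(J,F)\to\Ext^3_D(J,J)_0\]
given by the triangle \eqref{Eq.PT} on $D$.

The last term vanishes, since the obstruction theory of $P(D)$ is 2-term. The second term has dimension $\dim V=\chi(F\otimes L)$. The third term is isomorphic to $\Ext^3_D(F,F)$, since $H^2(F)=H^3(F)=0$.
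\end{proof}

\begin{lemma}\label{Lem.Subspace}
We have $W=q(p^{-1}W_D(F))$.
\end{lemma}

\begin{proof}
Consider the map $\Ext^1_D(J,F)\to\Ext^1_X(I,F)$, $x\mapsto xv$. It gives a morphism from the exact sequence
\[H^1(F)\to\Ext^1_D(J,F)\to\Ext^2_D(F,F)\to0\]
to the exact sequence
\[H^1(F)\to\Ext^1_X(I,F)\xrightarrow{p}\Ext^2_X(F,F)\to0,\]
which is the identity on $H^1(F)$ and the pushforward on $\Ext^2$. Hence its image is $p^{-1}W_D(F)$.

For $x\in\Ext^1_D(J,F)$, put $\phi=fx\in\Ext^2_X(J,I)$. Then $v\phi=\xi\dual(gx)$, so $\xi(v\phi)=0$. By P2, we can write $\phi=\lambda\dual(y)$ with $y\in H^2(\bN)$. By P1 and P2,
\[\epsilon\alpha\dual(y)=(\xi\mu\dual\zeta\dual y)_0=\xi(v\phi)_0=0.\]
So $\alpha\dual(y)\in\mathrm{Ob}$, and $q(xv)=(\phi v)_0=\beta\dual(y)$ lies in $W$.

This proves $q(p^{-1}W_D(F))\subset W$. Both subspaces are maximal isotropic, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
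At every point of $P(D)$, Lemmas \ref{Lem.ParkSign}, \ref{Lem.Rank} and \ref{Lem.Subspace} give
\[o_D=(-1)^{\chi(F\otimes L)+\ext^3_D(F,F)}\,\Theta[W_D(F)].\]
By Theorem \ref{Thm.Sheaves}(2), the right-hand side is $\Theta(o(F))$. So every sign in \eqref{Eq.Park} is $+1$ for the canonical orientation.
\end{proof}

\section{Failure for surfaces}\label{S.Surfaces}

In this section, we prove Theorem \ref{Thm.Surfaces}. The pairs in the example are supported on a plane and a line. Monodromy moves the line from a position where it meets the plane to a position in the same divisor where it does not.

\subsection{The 4-fold}

Let $E=\C/\Z[\omega]$ with $\omega=e^{2\pi i/3}$. Let $\mu_3$ act diagonally on $E^3$, and let
\[Y=\mathrm{Bl}_{27}(E^3)/\mu_3\]
be the quotient of the blowup at the $27$ fixed points. This is a smooth projective Calabi-Yau 3-fold. It contains $27$ disjoint exceptional planes, each with normal bundle $\cO(-3)$.

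Let $S$ be the plane over the origin. Let $\ell\cong E/\mu_3\cong\PP^1$ be the image of the proper transform of $E\times0\times0$. It meets $S$ transversally in one point. The pullback of $N_{\ell/Y}$ to $E$ is $\cO_E(-R)^{\oplus2}$, where $R$ consists of the three fixed points. Hence $N_{\ell/Y}=\cO(-1)^{\oplus2}$.

Choose a non-zero $r\in R$. Translation by $(0,r,0)$ induces an automorphism $\theta$ of $Y$ of order three which preserves the volume form. The curves $\theta\ell$ and $\theta^2\ell$ are disjoint from $S$.

Let $B$ be an elliptic curve with a point $b_0$ of order three. Put
\[X=(Y\times B)/\langle(\theta,+b_0)\rangle.\]
The action is free and preserves the volume form, so $X$ is a Calabi-Yau 4-fold. Let $D\cong Y$ be the image of $Y\times\{0\}$. It is a fiber of $X\to B/\langle b_0\rangle$. The pullback of $L$ to $Y\times B$ comes from a line bundle $M$ of degree three on $B$.

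For $b\in B$, let $S_b$ and $\ell_b$ be the images in $X$ of $S\times\{b\}$ and $\ell\times\{b\}$. Each has $h^0(N)=1$ and $h^1(N)=0$, so in both cases $B$ is a smooth connected component of the Hilbert scheme. Note that $S_b$ meets $\ell_{b'}$ if and only if $b=b'$.

Let $P(X)$ be the moduli space of $\mathrm{PT}_0$ pairs with $\mathrm{ch}(F)=\mathrm{ch}(\cO_{S_0})+\mathrm{ch}(\cO_{\ell_0})$. Its obstruction theory is again given by $\RHom_X(I,I)_0$ \cite{BKP1}. Its virtual dimension is $\chi(F)-\frac12[S_0]^2=2$.

\subsection{Comparison of moduli spaces}

\begin{lemma}\label{Lem.Moduli}
The scheme $P(X)$ is the union of $B\times B$ and $B\times\PP^1$, which meet with normal crossings along the diagonal of $B\times B$. The scheme $P(D)$ is the disjoint union of six reduced points and three copies of $\PP^1$.
\end{lemma}

\begin{proof}
We first show that the sheaf of any pair is an extension
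\begin{equation}\label{Eq.Extension}
0\to\cO_{\ell_{b'}}\to F\to\cO_{S_b}\to0.
\end{equation}
The projections of $Y\times B$ to $B$ and to the three curves $E/\mu_3$ define nef classes $h_0,\dots,h_3\in H^2(X,\Q)$. The exceptional planes sweep out nine disjoint divisors $\Sigma_1,\dots,\Sigma_9$ in $X$, one for each $\theta$-orbit. The class $H=k\sum h_i-\sum\Sigma_j$ is ample for $k\gg0$.

An effective 2-cycle of class $[S_0]$ is contracted by all four projections, so it is a sum of planes. Its $H$-degree shows that it is a single plane. Its products with the $\Sigma_j$ show that it is some $S_b$. Let $T\subset F$ be the maximal subsheaf of dimension at most one. Then $F/T$ is torsion-free of rank one on $S_b$ and has a section with finite cokernel. Hence $F/T=\cO_{S_b}$ and $\mathrm{ch}(T)=\mathrm{ch}(\cO_{\ell_0})$.

The cycle of $T$ has degrees $(0,1,0,0)$ with respect to the $h_i$. So it has exactly one component outside the planes, and this component is the image of some $E\times\{x\}\times\{x'\}$ in a fiber. Both $x$ and $x'$ lie in $R$, since otherwise the $h_1$-degree would be three. The $H$-degree leaves no room for other components, and the intersection numbers with the $\Sigma_j$ force $x'=0$. So the cycle is some $\ell_{b'}$. Since $T$ is pure and $\chi(T)=1$, we obtain \eqref{Eq.Extension}.

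The intersection $\ell_{b'}\cap S_b$ is empty or has codimension two in $S_b$. Hence
\[\Hom(\cO_{\ell_{b'}},\cO_{S_b})=\Ext^1(\cO_{\ell_{b'}},\cO_{S_b})=0.\]
By the deformation theory of Quot schemes \cite[Proposition 2.2.7]{HL}, the sequence \eqref{Eq.Extension} extends uniquely over any family of pairs. The two outer terms deform only along $B$. A pair with a sequence \eqref{Eq.Extension} is the pushout of $I_{S_b}\to\cO_X$ along a non-zero map $I_{S_b}\to\cO_{\ell_{b'}}$, unique up to a scalar. Therefore $P(X)$ is the virtual projective bundle \cite[Definition 4.1]{Park} over $B\times B$ of the complex $\KK$ with fibers $\RHom_X(I_{S_b},\cO_{\ell_{b'}})$.

The universal plane and the universal line meet transversally in $B\times B\times X$, along a copy of the diagonal $\Delta_B$. So there is a triangle
\[\cO\to\KK\to N[-1]\]
with $N$ a line bundle on $\Delta_B$. Locally, $\KK\cong\cO\oplus[\cO\xrightarrow{z}\cO]$, where $z$ is an equation of $\Delta_B$. Thus $P(X)$ is locally the hypersurface $\{zu_1=0\}$ in $(B\times B)\times\PP^1_{[u_0:u_1]}$. One component is the section $B\times B$ formed by the split pairs $\cO_X\to\cO_{S_b}\oplus\cO_{\ell_{b'}}$. The other is $\Delta_B\times\PP(H^0(\cO_\ell(S)))$. This proves the first claim.

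The plane $S_b$ and the line $\ell_{b'}$ lie in $D$ if and only if $b,b'\in\langle b_0\rangle$, and they are infinitesimally rigid in $D$. So the same argument on $D$ gives
\[P(D)=\bigsqcup_{b,b'\in\langle b_0\rangle}\PP\left(\Hom_D(\cO_D(-S_b),\cO_{\ell_{b'}})\right).\]
The six terms with $b\neq b'$ are points, and the three terms with $b=b'$ are projective lines.
\end{proof}

\subsection{Comparison of virtual cycles}

\begin{proof}[Proof of Theorem \ref{Thm.Surfaces}]
The bundle $L$ is trivial on each $S_b$ and each $\ell_{b'}$. So \eqref{Eq.Extension} gives $H^{>0}(F\otimes L)=0$. By Lemma \ref{Lem.Moduli}, $P(X)$ is connected.

The scheme $P(D)$ is smooth, and its obstruction bundle is its cotangent bundle because $K_D$ is trivial. Hence
\[\deg[P(D)]\virt_{BF}=6\cdot1+3\cdot(-2)=0.\]

The scheme $P(X)$ is a reduced local complete intersection whose dimension equals its virtual dimension. By \cite[Corollary 1.19]{Park}, on any connected oriented open subset the Oh-Thomas cycle is plus or minus the fundamental cycle. The local orientations that give the plus sign glue. Hence $P(X)$ is orientable and
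\[[P(X)]\virt_{OT}=\pm\left([B\times B]+[B\times\PP^1]\right).\]

On $B\times B$, we have $\cL=\mathrm{pr}_1^*M\oplus\mathrm{pr}_2^*M$, whose Euler class has degree $9$. On $B\times\PP^1$, the universal version of \eqref{Eq.Extension} gives
\[0\to M\boxtimes\cO(1)\to\cL\to M\boxtimes\cO\to0,\]
so the Euler class has degree $3$. Therefore $\int_{[P(X)]\virt_{OT}}e(\cL)=\pm12$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{Prop.Linking} uses twice that the sheaves have dimension at most one: they can be moved apart inside $D$, and $\chi_D(F,G)=0$. Both facts fail for a surface and a curve. In the example, $\chi_D(\cO_{S_b},\cO_{\ell_{b'}})$ is even at the six points of $P(D)$ and odd on the three lines. The Lefschetz formula holds once these two groups are given opposite signs, since $6-3\cdot(-2)=12$.
\end{remark}

\end{document}
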